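\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}

\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\begin{center}
{\LARGE\bf Skew Invariants of Symplectic Groups:\\[4pt]
A Short Proof of the Fundamental Theorem}
\vskip .2in
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

This note contains two short arguments, one for generators and one for
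relations. Together they prove Thompson's fundamental theorem of skew
invariant theory \cite[Theorem 2.3]{T}.

The theorem concerns the algebra $\I=\Lambda(V\otimes W)^{\Sp(V)}$, where $V$
is a complex symplectic space of dimension $2n$ and $W$ has any finite
dimension $g$. It asserts that $\I$ is generated by a copy of $S^2W$ and that
the relations are generated by a copy of $S^{2n+2}W$. The latter are the
$P_{n+1}$ relations of 3-manifold topology. The full statement is Theorem
\ref{fund} below.

The proof in \cite{T}, which is due to De Concini and Procesi, quotes five
results. These are the skew Cauchy formula, the dimension of the space of
symplectic invariants in each Schur functor, the first fundamental theorem in
Howe's form \cite{H}, the decomposition of $S(S^2W)$, and the theorem of
Abeasis \cite{A} on the $\GL(W)$ stable ideals of $S(S^2W)$. One can instead
polarize and appeal to Weyl's two fundamental theorems for tensors \cite{W},
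but these then have to be proved. For the second of them, Rubey and Westbury
\cite{RW} use the first, a branching rule and Sundaram's bijection for
oscillating tableaux, while Lehrer and Zhang \cite{LZ} reduce to the invariant
theory of the general linear (super)group. For $n=1$ the relations can also be
found by straightening, as in \cite{X}.

None of these results is assumed here. The first argument is a two line
operator calculation, Lemma \ref{identity}. It expresses a non-constant
invariant in terms of smaller ones, and Proposition \ref{gens}, on generators,
follows by induction. No representation theory of $\Sp(V)$ is needed, not even
complete reducibility.

The second argument, Proposition \ref{rels}, looks at the linear forms that
vanish on the ideal of $P_{n+1}$ relations, so the ideal itself never has to be
decomposed. Such a form is a polynomial in a symmetric matrix, of degree at
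most $n$ in the top left entry. If it is a highest weight vector it is
therefore a product of at most $n$ leading minors, and every such product is a
coefficient of a Gaussian in $\Lambda(V\otimes W)$. This degree count replaces
the theorem of Abeasis. The only representation theory used is the textbook
fact that a representation of $\GL(W)$ is generated by its highest weight
vectors.

In the last section the $\GL(W)$ decomposition of $\I$, on which the proof in
\cite{T} is based, comes out as a corollary. So does the irreducibility of $\I$
under $\Sp(g)$. The tools in both arguments are classical, and their sources
are given in Remarks \ref{credit1} and \ref{credit2}. What is offered here is
the short route through them.

\section{Operators on the Exterior Algebra}

Indices $a,b,c,d$ run from $1$ to $2n$ and indices $i,j$ from $1$ to $g$,
unless other limits are shown. Choose a basis $e_i$ of $W$, and a basis $v_a$
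of $V$ in which the symplectic form $\eps$ has the matrix
$$
(\eps_{ab})=\begin{pmatrix}0&\mathbb{I}_n\\-\mathbb{I}_n&0\end{pmatrix}.
$$
This matrix is both skew and orthogonal. For any family $z_a$ write
$\bar z_a=\sum_b\eps_{ab}z_b$, so that $\eps(v_b,\bar v_a)=\delta_{ab}$. The
algebra $\Lambda=\Lambda(V\otimes W)$ has the anticommuting generators
$v_{ai}=v_a\otimes e_i$. Wedge signs are omitted.

\subsection{Quadratic Invariants and the $P_{n+1}$ Relations}

The tensor $\sum_a v_a\otimes\bar v_a$ is skew and $\Sp(V)$ invariant. Hence
$$
\phi(ww')=\frac12\sum_a(v_a\otimes w)(\bar v_a\otimes w'),\qquad w,w'\in W,
$$
is symmetric in $w,w'$ and lies in $\I$. These elements are even, so they
commute, and $\phi$ extends to a $\GL(W)$ equivariant algebra homomorphism
$$
\phi:S(S^2W)\longrightarrow\I .
$$
Put $\ell_{ij}=e_ie_j\in S^2W$ and
$L_{ij}=\phi(\ell_{ij})=\frac12\sum_a v_{ai}\bar v_{aj}$.

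\begin{definition}
The embedding $P_{n+1}:S^{2n+2}W\to S^{n+1}(S^2W)$ is given by
$$
P_{n+1}(w_1\cdots w_{2n+2})=\sum_{\pi}\ \prod_{\{r,s\}\in\pi}(w_rw_s),
$$
where $\pi$ runs over the perfect matchings of $\{1,\dots,2n+2\}$. Denote by
$J$ the ideal of $S(S^2W)$ generated by its image.
\end{definition}

The powers $w^{2n+2}$ span $S^{2n+2}W$, and $P_{n+1}(w^{2n+2})$ is a positive
multiple of $(w^2)^{n+1}$. So $J$ is generated by the elements $(w^2)^{n+1}$.
In particular it is $\GL(W)$ stable and contains $\ell_{11}^{n+1}$. Moreover
$\phi(w^2)^{n+1}$ lies in $\Lambda^{2n+2}(V\otimes w)=0$, whence
\begin{equation}\label{easy}
J\subset\ker\phi .
\end{equation}

\subsection{A Formula for Invariants}

Regard $v_{ai}$ also as the operator of left multiplication on $\Lambda$, and
let $\del_{ai}$ be the odd derivation with
$\del_{ai}(v_{bj})=\delta_{ab}\delta_{ij}$. Set
$$
E_{ij}=\sum_a v_{ai}\del_{aj},\qquad D_{ij}=\sum_a\bar\del_{ai}\del_{aj}.
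$$
The derivations $E_{ij}$ give the action of the Lie algebra $\mathrm{gl}(W)$,
and the $D_{ij}$ are contractions with the symplectic form. Both commute with
$\Sp(V)$ and so preserve $\I$. As $(\eps_{ab})$ is orthogonal we have
\begin{equation}\label{car}
\bar\del_{b1}\bar v_{aj}=\delta_{ab}\delta_{1j}-\bar v_{aj}\bar\del_{b1},
\qquad
\sum_b\bar\del_{b1}\bar v_{bj}=2n\,\delta_{1j}-E_{j1}.
\end{equation}

\begin{definition}
An element of $\Lambda$ has type $(p,q)$ if it is homogeneous of degree $p$ in
the $v_{a1}$ and of degree $q$ in the remaining generators.
\end{definition}

\begin{lemma}\label{identity}
If $f\in\I$ has type $(p,q)$ then
\begin{equation}\label{key}
\bigl(p(2n+2-p)+q\bigr)f
=2\sum_{j=1}^g L_{1j}D_{1j}f+\sum_{j=2}^g E_{j1}E_{1j}f .
\end{equation}
\end{lemma}

\begin{proof}
Fix $a,b$. The map $t:v_c\mapsto\delta_{bc}\bar v_a+\delta_{ac}\bar v_b$ is in
the Lie algebra of $\Sp(V)$, because
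$\eps(v_d,tv_c)=\delta_{bc}\delta_{ad}+\delta_{ac}\delta_{bd}$ is symmetric in
$c,d$. The derivation it induces on $\Lambda$ therefore kills $f$, that is
$$
\sum_j(\bar v_{aj}\del_{bj}+\bar v_{bj}\del_{aj})f=0 .
$$
Apply $v_{a1}\bar\del_{b1}$ and sum over $a,b$. By (\ref{car}) and the Leibniz
rule $v_{a1}E_{j1}=E_{j1}v_{a1}-v_{aj}$, the two operators that occur for a
given $j$ are
\begin{align*}
\sum_{a,b}v_{a1}\bar\del_{b1}\bar v_{aj}\del_{bj}
&=\delta_{1j}E_{11}-2L_{1j}D_{1j},\\
\sum_{a,b}v_{a1}\bar\del_{b1}\bar v_{bj}\del_{aj}
&=\sum_a v_{a1}(2n\,\delta_{1j}-E_{j1})\del_{aj}
=2n\,\delta_{1j}E_{11}-E_{j1}E_{1j}+E_{jj}.
\end{align*}
Now sum over $j$, using $E_{11}f=pf$ and $\sum_jE_{jj}f=(p+q)f$. The scalar
terms add up to $(2n+1)p-p^2+(p+q)$, which gives (\ref{key}).
\end{proof}

\section{The Fundamental Theorem}

\subsection{Generators}

\begin{proposition}\label{gens}
The homomorphism $\phi$ maps onto $\I$.
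\end{proposition}

\begin{proof}
The image of $\phi$ contains the constants and is stable under multiplication
by the $L_{1j}$. By equivariance it is also stable under the $E_{j1}$. Since
$\Sp(V)$ preserves types, it is enough to show that a non-zero invariant $f$ of
type $(p,q)\neq(0,0)$ is in the image. We use induction on $p+2q$.

The operators $D_{1j}$, and the $E_{1j}$ with $j\geq2$, preserve $\I$ and lower
$p+2q$. So the right hand side of (\ref{key}) is in the image. There are only
$2n$ generators $v_{a1}$, so $p\leq2n$ and the coefficient on the left is
positive. Divide by it.
\end{proof}

\begin{remark}\label{credit1}
The operator in the proof of Lemma \ref{identity} is the part of the quadratic
Casimir of $\Sp(V)$ in which one factor acts on $V\otimes e_1$ alone. That the
whole Casimir can be written in terms of the $L_{ij}$, $D_{ij}$ and $E_{ij}$ is
familiar from the theory of this dual pair, which goes back to Helmers
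\cite{He}. The multilinear counterpart of our operator is a Jucys--Murphy
element of the Brauer algebra \cite{N}. Dahlqvist \cite{D} has derived the
first fundamental theorem for tensors from the Casimir, through the long time
limit of Brownian motion on the compact group. The induction above follows the
pattern of Weyl's use of the Capelli identity \cite{W}.
\end{remark}

\subsection{Relations}

Let $B\subset\GL(W)$ be the group of invertible lower triangular matrices. Its
rational characters are $M\mapsto\prod_iM_{ii}^{\mu_i}$ with
$\mu_i\in\mathbb{Z}$. Rational representations of $\GL(W)$ are completely
reducible, and each irreducible one contains a unique $B$ stable line (see
\cite{GW}). Consequently:

\begin{quote}
$(*)$ A finite dimensional rational representation of $\GL(W)$ is generated, as
a representation, by its $B$ eigenvectors.
\end{quote}

Let $X$ be a variable symmetric $g\times g$ matrix and let $\Delta_i(X)$ be the
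determinant of its top left $i\times i$ block, with $\Delta_0=1$. Write
$\ell(X)=\sum_{i,j}X_{ij}\ell_{ij}$. This identifies symmetric matrices with
$S^2W$, and $M\in\GL(W)$ acts by $X\mapsto MXM^T$.

\begin{lemma}\label{minors}
Let $F\neq0$ be a polynomial such that
$F(MXM^T)=\prod_iM_{ii}^{\mu_i}\,F(X)$ for all $M\in B$. Then $F$ is a scalar
multiple of a monomial in $\Delta_1,\dots,\Delta_g$.
\end{lemma}

\begin{proof}
On the dense set where no $\Delta_i$ vanishes, Gram--Schmidt gives $X=MM^T$
with $M\in B$. There
$$
F(X)=F(\mathbb{I})\prod_iM_{ii}^{\mu_i},\qquad
\Delta_i(X)=(M_{11}\cdots M_{ii})^2 .
$$
Thus $F(\mathbb{I})\neq0$, and taking $M$ diagonal with entries $\pm1$ shows
that the $\mu_i$ are even. Since $M_{ii}^2=\Delta_i/\Delta_{i-1}$, we get
$F=F(\mathbb{I})\prod_i\Delta_i^{m_i}$ with $m_i\in\mathbb{Z}$. For each $i$
there is a symmetric matrix at which $\Delta_i$ vanishes and the other
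$\Delta_j$ do not. Take the matrix of the transposition $(i,i+1)$ if $i<g$, and
$\mathrm{diag}(1,\dots,1,0)$ if $i=g$. As $F$ is bounded near that matrix,
$m_i\geq0$.
\end{proof}

\begin{lemma}\label{gauss}
Let $0\leq k_1,\dots,k_n\leq g$ and $k=k_1+\dots+k_n$. There is a linear form
$\tau$ on $\Lambda^{2k}(V\otimes W)$ such that
$$
\tau\bigl(\phi(\ell(X)^k)\bigr)=\Delta_{k_1}(X)\cdots\Delta_{k_n}(X)
\qquad\text{for all }X .
$$
\end{lemma}

\begin{proof}
For $a\leq n$ put $x_{ai}=v_{ai}$ and $y_{ai}=v_{n+a,i}$. Then
$\phi(\ell(X))=\sum_{a=1}^n\sum_{i,j}X_{ij}x_{ai}y_{aj}$, so that
$$
\exp\phi(\ell(X))=\prod_{a=1}^n\prod_{i=1}^g
\Bigl(1+x_{ai}\sum_jX_{ij}y_{aj}\Bigr).
$$
To produce the monomial $m=\prod_{a=1}^n\prod_{i=1}^{k_a}x_{ai}y_{ai}$ one must
take the second summand in exactly the factors with $i\leq k_a$. For each $a$
the indices $j$ then form a permutation of $1,\dots,k_a$, and reordering the
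$y_{aj}$ contributes its sign. Hence the coefficient of $m$ is
$\prod_a\Delta_{k_a}(X)$. As $m$ has degree $2k$, we may take $\tau$ to be
$1/k!$ times the coefficient of $m$.
\end{proof}

\begin{proposition}\label{rels}
The kernel of $\phi$ is $J$.
\end{proposition}

\begin{proof}
Both ideals are graded. Let $J_k$ and $K_k$ be the parts of $J$ and $\ker\phi$
in $S^k(S^2W)$. By (\ref{easy}) it suffices to show that every linear form
$\lambda$ on $S^k(S^2W)$ which kills $J_k$ also kills $K_k$. The annihilators
of $J_k$ and $K_k$ are $\GL(W)$ stable, so by $(*)$ we may assume that
$\lambda$ is a $B$ eigenvector.

The powers $\ell(X)^k$ span $S^k(S^2W)$, so $\lambda$ is determined by the
polynomial $F(X)=\lambda(\ell(X)^k)$. By Lemma \ref{minors}, after rescaling
$\lambda$,
$$
F=\Delta_{k_1}\cdots\Delta_{k_r},\qquad 1\leq k_s\leq g,\qquad
k_1+\dots+k_r=k .
$$
Each factor has degree exactly one in $X_{11}$, so $F$ has degree $r$ in
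$X_{11}$. But any term of $\ell(X)^k$ which is divisible by $X_{11}^{n+1}$ is
divisible by $\ell_{11}^{n+1}\in J$, and is killed by $\lambda$. Therefore
$r\leq n$.

Put $k_{r+1}=\dots=k_n=0$ and take $\tau$ from Lemma \ref{gauss}. The forms
$\lambda$ and $\tau\circ\phi$ agree on every $\ell(X)^k$, so they are equal.
In particular $\lambda$ kills $K_k$.
\end{proof}

\begin{remark}\label{credit2}
Lemma \ref{minors} is the classical description of the highest weight vectors
among polynomials on symmetric matrices, with its usual open orbit proof
\cite{GW}. Lemma \ref{gauss} is the fermionic Gaussian formula for a
determinant \cite{B}, used $n$ times. Passing from an ideal to the polynomials
that annihilate it is Macaulay's method of inverse systems. Closest to the
present use of it are the work of Nagaoka and Wachi \cite{NW}, who identify $J$
with the ideal of constant coefficient operators killing $(\det X)^n$ in a
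study based on generalized Verma modules, and that of Xie \cite{X}, who uses
the Gaussian with $n=1$ to relate $\det X$ to the exterior algebra.
\end{remark}

\begin{theorem}[The fundamental theorem of skew invariant theory \cite{T}]
\label{fund}
Let $V$ be a complex symplectic vector space of dimension $2n$ and let $W$ be
any finite dimensional complex vector space. Then $\phi$ induces a $\GL(W)$
equivariant isomorphism of algebras
$$
S(S^2W)\big/\bigl\langle P_{n+1}(S^{2n+2}W)\bigr\rangle
\;\cong\;\Lambda(V\otimes W)^{\Sp(V)} .
$$
\end{theorem}

\begin{proof}
Combine Propositions \ref{gens} and \ref{rels}.
\end{proof}

\section{Representations Carried by the Invariants}

Each of the two arguments yields one further result of \cite{T}. Denote by
$S_\mu(W)$ the irreducible representation of $\GL(W)$ attached to a partition
$\mu$.

\begin{corollary}[{\cite[Proposition 2.2]{T}}]
Under $\GL(W)$ we have $\I\cong\bigoplus_\mu S_\mu(W)$, the sum being over the
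sequences of even integers $2n\geq\mu_1\geq\dots\geq\mu_g\geq0$.
\end{corollary}

\begin{proof}
By the theorem, $\I^*$ is the direct sum of the annihilators of the $J_k$. By
Lemma \ref{gauss} and the proof of Proposition \ref{rels}, its $B$ stable lines
correspond exactly to the products $\Delta_{k_1}\cdots\Delta_{k_n}$ with
$g\geq k_1\geq\dots\geq k_n\geq0$. Such a line has weight $-\mu$, where
$\mu_i=2\,\#\{a:k_a\geq i\}$, and so generates $S_\mu(W)^*$. Each $\mu$ in the
statement arises exactly once.
\end{proof}

\begin{corollary}\label{irred}
The only non-zero subspace of $\I$ which is stable under all the operators
$L_{ij}$, $D_{ij}$ and $E_{ij}$ is $\I$ itself.
\end{corollary}

\begin{proof}
Being stable under the $E_{ii}$, the subspace is spanned by elements of
definite type. Choose such an element $f\neq0$ with $p+2q$ minimal. The right
hand side of (\ref{key}) vanishes, so $p=q=0$ and $f$ is a constant. Now apply
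Proposition \ref{gens}.
\end{proof}

\begin{remark}
The operators $L_{ij}$, $D_{ij}$ and $E_{ij}-n\delta_{ij}$ span the Lie algebra
of the action on $\Lambda$ of $\Sp(g)=\Sp(W\oplus W^*)$ constructed in
\cite[Section 1]{T}. Corollary \ref{irred} thus says that $\I$ is irreducible
under this group. In \cite[Theorem 2.4]{T} this is deduced from the
decomposition of the whole exterior algebra.
\end{remark}

\end{document}
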